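# Left orders without straightness, and when an intrinsic Ore theorem exists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gould characterised straight left orders by conditions on an auxiliary pair of preorders. We characterise all left orders, assuming neither straightness nor regularity, and recover her theorem with one preorder in place of two. For two-sided straight orders we remove the auxiliary data altogether: they are defined by one explicit first-order sentence, and each has a smallest straight semigroup of quotients. For left orders, straight or not, we prove that no first-order description exists.

## 1. Background and results

### 1.1 Definitions

We write $S^1$ for a semigroup $S$ with a new identity adjoined. Put $s\le_{\mathcal R^*}t$ if $ht=kt$ implies $hs=ks$ for all $h,k\in S^1$. The associated equivalence is $\mathcal R^*$, its dual is $\mathcal L^*$, and $\mathcal H^*=\mathcal L^*\cap\mathcal R^*$. Let
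$$\Sigma=\{a\in S: a\,\mathcal H^*a^2\}$$
be the set of *square cancellable* elements, and let $\Sigma^1=\Sigma\cup\{1\}$. The set $\Sigma$ is closed under powers and contains every element of $S$ that lies in a subgroup of an oversemigroup. The inverse of $a$ in a subgroup is written $a^\#$.

Following Fountain and Petrich [3] and Gould, $S$ is a *left order* in $Q\supseteq S$ if every element of $\Sigma$ lies in a subgroup of $Q$ and every element of $Q$ is $a^\#b$ for some $a\in\Sigma$, $b\in S$. It is *straight* if one can always take $a\,\mathcal R\,b$ in $Q$. A *straight order* in $Q$ is both a straight left order and a straight right order in $Q$.

### 1.2 Previous results

The best general result is Gould's [6, Theorem 4.4], which improves [5]. It starts from an *embeddable $*$-pair* $(\le_l,\le_r)$, a pair of preorders on $S$ satisfying a list of axioms. Let $\mathcal H'$ be the intersection of the two associated equivalences. The theorem says that $S$ is a straight left order in a semigroup whose Green preorders induce this pair if and only if $\Sigma=\{a:a\,\mathcal H'a^2\}$ and the $\mathcal H'$-class of each $a\in\Sigma$ is right reversible. The two-sided version [6, Corollary 4.10] also needs the pair to be given. The introduction of [6] raises the problem without straightness and says that it "would appear to be very difficult".

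Other work treats straight left orders with a given decomposition [7], straight left orders in completely regular semigroups [9], and straight orders formed with inverse-semigroup inverses [8]. Commutative orders, straight or not, are characterised in [1, 2], where maximum and minimum semigroups of quotients are also studied. I know of no earlier characterisation of arbitrary left orders, and of no earlier intrinsic characterisation of straight orders.

### 1.3 Arbitrary left orders

We use a partial division inside $S^1$. For $h\in S^1$ and $c\in\Sigma^1$, put
$$h/c=kc\qquad\text{if } hc=kc^3\text{ for some }k\in S^1 .$$
Since $c\,\mathcal R^*c^2$, right multiplication by $c$ is injective on $S^1c$, so $h/c$ does not depend on $k$. We read $gh/c$ as $(gh)/c$. If $h/c$ is defined, then
$$(h/c)c^2=hc,\qquad gh/c=g(h/c),$$
and $h/c=hc^\#$ in every oversemigroup in which $c^\#$ exists. Also $h/1=h$.

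A **support** for $S$ is a poset $X$ with greatest element $\top$ and a left action of $S$ by order-preserving maps such that, writing $[s]=s\top$:

* each $a\in\Sigma$ restricts to an order automorphism $\alpha_a$ of $X_a=\{x:x\le[a]\}$;
* each $s\in S$ satisfies $[s]\le[a]$ for some $a\in\Sigma$.

The first condition is suggested by [6, Lemma 3.5]. The order-preserving map $a^\#x:=\alpha_a^{-2}(ax)$ is the group inverse of $a$ as a transformation of $X$. Both $a$ and $a^\#$ send $\top$ and $[a]$ to $[a]$. We let $1$ and $1^\#$ act identically.

Suppose that every element of $\Sigma$ lies in a subgroup of $Q\supseteq S$. We say that $Q$ **realises** $X$ if the action extends to $Q$ so that
$$q\in aQ\iff q\top\le[a]\qquad(q\in Q,\ a\in\Sigma).$$
By uniqueness of group inverses, the element $a^\#\in Q$ then acts as the map $a^\#$. If $S$ is a left order in $Q$, the principal right ideals of $Q^1$ form a support realised by $Q$. So the next theorem accounts for every semigroup of left quotients.

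**Theorem A.** *Let $X$ be a support for $S$. Then $S$ is a left order in a semigroup $Q$ realising $X$ if and only if the following hold.*

* **(A1)** *If $a\in\Sigma$, $s,t\in S$, $[s],[t]\le[a]$ and $as=at$, then $s=t$.*
* **(A2)** *Let $a\in\Sigma$, $c\in\Sigma^1$, $d\in S$ and $c^\#[d]\le[a]$. If $h,k\in S^1$ and $ha=ka$, then $(h/c)d=(k/c)d$ whenever both sides are defined.*
* **(A3)** *For all $s\in S$ and $a\in\Sigma$ there is $u\in\Sigma$ such that $[sa]\le[u]$ and $us/a$ is defined.*
* **(A4)** *For all $a,c\in\Sigma$ there are $u,w\in\Sigma$ and $z\in S$ such that $a^\#[c]\le[w]$, $[wa]\le[u]$, $[z]\le[u]$ and $(uw/a)/c=uz$.*

*The semigroup $Q$ is unique up to isomorphism over $S$. In particular, a semigroup is a left order if and only if it has a support satisfying (A1)–(A4).*

These are two cancellation conditions and two Ore conditions. The classical Ore–Dubreil construction corresponds to a one-point support. Condition (A4) cannot be omitted (Remark 5.3), and the induced pair of preorders does not determine $Q$ (Example 2.3).

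### 1.4 Straight orders

**Theorem B.** *Let $\le$ be a preorder on $S$, with associated equivalence $\sim$. Then $S$ is a straight left order in a semigroup $Q$ whose preorder $\le_{\mathcal R}$ restricts to $\le$ if and only if the following hold.*

* **(B1)** *$\le$ is left compatible and contained in $\le_{\mathcal R^*}$, and $s\le t$ if and only if $s\sim tz$ for some $z\in S$.*
* **(B2)** *$a\sim a^2$ for all $a\in\Sigma$, and for each $s\in S$ there is $y\in S$ with $s\sim sy\in\Sigma$.*
* **(B3)** *If $a\in\Sigma$ and $s,t\le a$, then $as\sim at$ implies $s\sim t$, and $as=at$ implies $s=t$.*
* **(B4)** *For all $s\in S$ and $a\in\Sigma$ there is $u\in\Sigma$ with $u\sim sa$ and $usa\in Sa^2$.*

*The semigroup $Q$ is unique up to isomorphism over $S$.*

We derive this from Theorem A, and it implies Gould's theorem (Remark 3.1). Uniqueness questions for straight left orders go back to [4].

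For two-sided straight orders the preorder can be written down. For $s\in S$ and $c\in\Sigma^1$ put
$$\kappa(s,c)=\{(x,y)\in S^1\times S^1:\ (us/c)x=(us/c)y\text{ for all }u\in S^1\text{ with }us/c\text{ defined}\}.$$
Write $s\,\mathcal L^\circ t$ if $\kappa(s,c)=\kappa(t,c)$ for all $c\in\Sigma^1$. Define $\mathcal R^\circ$ dually, and let $\mathcal H^\circ=\mathcal L^\circ\cap\mathcal R^\circ$. Taking $c=1$ shows that $\mathcal H^\circ\subseteq\mathcal H^*$. Finally, put
$$s\preceq t\iff\text{there is }y\in S\text{ with } sys\in tS\text{ and }sys\,\mathcal H^\circ s .$$

**Theorem C.** *A semigroup $S$ is a straight order if and only if $\preceq$ is a preorder satisfying (B1)–(B4). In that case $S$ is a straight order in the corresponding semigroup $Q_{\min}$, and every semigroup in which $S$ is a straight order maps onto $Q_{\min}$ by a homomorphism fixing $S$.*

The criterion involves only the multiplication of $S$, and it is a single first-order sentence. Nothing of this kind is possible in the one-sided case. To state this, code countably infinite semigroups by their multiplication tables in $\mathbb N^{\mathbb N\times\mathbb N}$.

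**Theorem D.** *The set of left orders and the set of straight left orders are both complete analytic under Borel reductions. Hence neither class is defined, even among countable semigroups, by a set of first-order sentences or by a sentence of $L_{\omega_1\omega}$.*

### 1.5 Facts used

We use [6, Proposition 3.1 and Section 2] and their duals in the following form. If $S$ is a straight left order in $Q$, then $Q$ is regular, $S$ meets every $\mathcal H$-class of $Q$, and $S\cap H$ is a left order in each group $\mathcal H$-class $H$. Conversely, these three properties imply that every element of $Q$ is $a^\#b$ with $a,b\in S$ and $a\,\mathcal R\,b$.

We also use the following standard facts and their duals [10]. Let $v\,\mathcal H\,f=f^2$. If $pf=p$ then $pv\,\mathcal R\,p$, and if $p\,\mathcal L\,f$ then $pv\,\mathcal H\,p$. If $r'$ is an inverse of $r$ and $y\,\mathcal H\,r'$, then $ry\,\mathcal H\,rr'$.

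## 2. Proof of Theorem A

### 2.1 Necessity

Let $S$ be a left order in a semigroup $Q$ realising $X$. Condition (A1) holds because $a^\#a$ is a left identity for $aQ$. In (A2) we have $c^\#d\in aQ$, so $hc^\#d=kc^\#d$.

Since $a^\#b=(a^2)^\#ab$, every element of $Q$ is $u^\#v$ with $u\in\Sigma$ and $v\in S\cap uQ$. Write $s(a^\#)^2=u^\#v$ in this way. Then $sa=u^\#va^3\in uQ$ and $usa=va^3$. This proves (A3).

For (A4), write $a^\#(c^\#)^2=w^\#y$ with $y\in S\cap wQ$. Then $a^\#c=w^\#yc^3\in wQ$. By (A3), choose $u\in\Sigma$ with $wa\in uQ$ and $uw/a$ defined. Put $z=yc$, so that $z=wa^\#c^\#\in waQ\subseteq uQ$. Now
$$(uw/a)c=uwa^\#c=uyc^3,$$
so $(uw/a)/c=uz$.

### 2.2 Construction

Assume (A1)–(A4). We let formal words act by partial maps on $S^1$, in the spirit of Utumi's construction of quotient rings [13].

Let $W$ be the free semigroup whose letters are the elements of $S$ and symbols $\bar a$ for $a\in\Sigma$. It acts on $X$ on the left, with $\bar a$ acting as $a^\#$. Put $[\sigma]=\sigma\top$ for $\sigma\in W$. It also acts partially on $S^1$ on the right, letter by letter:
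$$h\cdot s=hs,\qquad h\cdot\bar a=h/a .$$
By induction on length, if $h\cdot\sigma$ is defined then it lies in $S$, and
$$(gh)\cdot\sigma=g(h\cdot\sigma),\qquad (h\cdot\sigma)x=h(\sigma x)\qquad(g\in S^1,\ x\in X).\tag{1}$$

For $x\in X$, an *$x$-chain* is a product $g=u_n\cdots u_1\in S^1$ with $n\ge0$, $u_i\in\Sigma$ and $u_{i-1}\cdots u_1x\le[u_i]$ for each $i$. An $x$-chain is a $y$-chain for every $y\le x$. If $g$ is an $x$-chain and $g'$ is a $gx$-chain, then $g'g$ is an $x$-chain.

Cancelling one factor at a time, by (A1) and the definition of a support, gives the following for an $x$-chain $g$:
$$gs=gt\Rightarrow s=t\quad(s,t\in S,\ [s],[t]\le x),\qquad gy=gz\Rightarrow y=z\quad(y,z\le x).\tag{2}$$

**Lemma 2.1.** *For $h\in S^1$ and $\sigma\in W$ there is an $h[\sigma]$-chain $g$ with $(gh)\cdot\sigma$ defined. If $[\sigma]=[\tau]$, there is a $[\sigma]$-chain $g$ with both $g\cdot\sigma$ and $g\cdot\tau$ defined.*

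*Proof.* We induct on length, starting from the empty word with $g=1$. Let $\sigma=\omega\ell$, where $\ell$ is a letter, and let $g$ be an $h[\omega]$-chain with $s=(gh)\cdot\omega$ defined. As $[\sigma]\le[\omega]$, it is also an $h[\sigma]$-chain. If $\ell\in S$ we are done.

If $\ell=\bar a$, choose $u$ for $s$ and $a$ by (A3). When $s=1$, take $u=a^2$. By (1), $gh[\sigma]=[sa]\le[u]$. So $ug$ is an $h[\sigma]$-chain, and $(ugh)\cdot\sigma=us/a$ is defined.

For the second statement, apply the first to $1$ and $\sigma$ to get $g_1$, then to $g_1$ and $\tau$ to get $g_2$. Take $g=g_2g_1$. ∎

Define
$$\sigma\equiv\tau\iff[\sigma]=[\tau]\ \text{ and }\ h\cdot\sigma=h\cdot\tau\text{ whenever both are defined}.$$

**Lemma 2.2.** *The relation $\equiv$ is a congruence on $W$, and equivalent words act equally on $X$.*

*Proof.* Reflexivity and symmetry are clear. Let $\sigma\equiv\omega\equiv\tau$, with $h\cdot\sigma$ and $h\cdot\tau$ defined. Take an $h[\omega]$-chain $g$ with $(gh)\cdot\omega$ defined. Then
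$$g(h\cdot\sigma)=(gh)\cdot\omega=g(h\cdot\tau).$$
By (1), $[h\cdot\sigma]=[h\cdot\tau]=h[\omega]$, so (2) gives $h\cdot\sigma=h\cdot\tau$. This proves transitivity.

Let $\sigma\equiv\tau$, and take a $[\sigma]$-chain $g$ with $g\cdot\sigma$ and $g\cdot\tau$ defined. By (1), $g\sigma x=g\tau x$ for all $x\in X$. As $\sigma x,\tau x\le[\sigma]$, (2) gives $\sigma x=\tau x$.

Thus $[\sigma\omega]=[\tau\omega]$ and $[\omega\sigma]=[\omega\tau]$ for every word $\omega$. Compatibility now follows from $h\cdot(\sigma\omega)=(h\cdot\sigma)\cdot\omega$ and $h\cdot(\omega\sigma)=(h\cdot\omega)\cdot\sigma$. ∎

Put $Q=W/{\equiv}$. It acts on $X$. The two-letter word with letters $s,t$ is equivalent to the letter $st$, so the natural map $S\to Q$ is a homomorphism. Taking $h=1$ shows that it is injective.

*Group inverses.* Let $\sigma$ be a word in $a$ and $\bar a$ with exponent sum $n$, where $\bar a$ counts as $-1$. Then $[\sigma]=[a]$. If $h\cdot\sigma$ is defined, it lies in $S^1a$ and satisfies $(h\cdot\sigma)a^N=ha^{N+n}$ for all large $N$. Right multiplication by $a$ is injective on $S^1a$. Hence any two such words with the same exponent sum are equivalent. So $a$ lies in a subgroup of $Q$, and $a^\#$ is the class of $\bar a$.

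*Left identities.* For $a\in\Sigma$, $c\in\Sigma^1$ and $d\in S$ we claim that
$$c^\#[d]\le[a]\ \Longrightarrow\ a^\#a\,c^\#d=c^\#d\ \text{ in }Q.\tag{3}$$
The words $\bar aa\bar cd$ and $\bar cd$, with $\bar c$ omitted if $c=1$, take the same value at $\top$. Suppose both are defined at $h$, and put $k=(h/a)a$. Then $ka=ha$, so their values $(k/c)d$ and $(h/c)d$ agree by (A2). This proves (3).

*Fractions.* Let $F=\{a^\#b:a\in\Sigma,\ b\in S\}$. It contains $S$, by (3) and the second support axiom. It also contains each $a^\#=(a^2)^\#a$.

With $u$ as in (A3), statement (3) gives $sa=u^\#usa$. Multiplying on the right by $(a^\#)^2$, we get
$$sa^\#=u^\#(us/a)\in F.$$
With $u,w,z$ as in (A4), statement (3) gives $a^\#c=w^\#wa^\#c$, $wa=u^\#uwa$ and $z=u^\#uz$. Therefore
$$a^\#c^\#=w^\#wa^\#c^\#=w^\#u^\#(uwa^\#c^\#)=w^\#u^\#uz=w^\#z\in F.$$
In a product $a^\#bc^\#d$ we can thus rewrite $bc^\#$ as $u^\#v$, and then $a^\#u^\#$ as $w^\#z$. So $F$ is a subsemigroup containing the generators of $Q$. Hence $F=Q$, and $S$ is a left order in $Q$.

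By (3), $q\top\le[a]$ now implies $q\in aQ$ for every $q\in Q$. The converse is immediate, so $Q$ realises $X$.

### 2.3 Uniqueness

Let $S$ be a left order in $Q'$, where $Q'$ realises $X$. Consider the surjection $\pi:W\to Q'$ with $s\mapsto s$ and $\bar a\mapsto a^\#$. We have $[\sigma]=\pi(\sigma)\top$, and $h\cdot\sigma=h\pi(\sigma)$ whenever the left side is defined. So $\pi(\sigma)=\pi(\tau)$ implies $\sigma\equiv\tau$.

Conversely, let $\sigma\equiv\tau$. Lemma 2.1 gives a $[\sigma]$-chain $g=u_n\cdots u_1$ with $g\pi(\sigma)=g\pi(\tau)$. Both $u_{i-1}\cdots u_1\pi(\sigma)$ and $u_{i-1}\cdots u_1\pi(\tau)$ lie in $u_iQ'$, so we can cancel the $u_i$ in turn. Thus $\ker\pi={\equiv}$. This completes the proof of Theorem A. ∎

**Example 2.3.** Let $P=\{1,2\}\times\mathbb Z$, with $(i,n)(j,m)=(i,n+m)$. For a set $A$ of negative integers, let $Z_A$ consist of symbols $z_{i,m}$ for $(i,m)\in P$, where $z_{1,m}$ and $z_{2,m}$ are identified when $m\in A$. Make $Q_A=P\cup Z_A$ a semigroup by letting each $z_{i,m}$ be a left zero and putting $(i,n)z_{j,m}=z_{i,n+m}$.

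The elements with nonnegative second index form a semigroup $S$ that does not depend on $A$. It is a left order in the completely regular semigroup $Q_A$, and the restrictions of $\le_{\mathcal L}$ and $\le_{\mathcal R}$ to $S$ do not depend on $A$. However, for $m<0$,
$$(1,-m)^\#z_{1,0}=(2,-m)^\#z_{2,0}\iff m\in A.$$
So $2^{\aleph_0}$ semigroups of left quotients, pairwise non-isomorphic over $S$, induce the same $*$-pair.

## 3. Proof of Theorem B

*Necessity.* The semigroup $Q$ is regular and $S$ meets every $\mathcal H$-class. If $s=tq$ and $z\in S\cap H_q$, then $s\,\mathcal R\,tz$. The rest of (B1) is clear. For (B2), choose $y\in S$ in the $\mathcal H$-class of an inverse of $s$. For (B3), multiply by $a^\#$. For (B4), write $sa^\#=u^\#v$ with $u\,\mathcal R\,v$. Then $u\,\mathcal R\,sa^\#\,\mathcal R\,sa$ and $usa=va^2$.

*Sufficiency.* Let $X$ be the poset $S/{\sim}$ with a new top $\top$. Let $s$ send $\top$ to the class $[s]$, and $[t]$ to $[st]$. This action preserves order, by (B1).

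Let $a\in\Sigma$. If $s,t\le a$ and $as\le at$, then $as\sim atz$ for some $z$, so $s\sim tz\le t$ by (B3). If $s\le a$, then $s\le a^2$, so $s\sim a(az)$ for some $z$. Thus $a$ acts as an order automorphism of $X_a$. By (B2), $X$ is a support. Condition (A1) is part of (B3).

For $c=1$, (A2) follows from (B1). For $c\in\Sigma$, write $c^\#[d]=[b]$. Then $b\le a$, $b\le c$ and $c^2b\sim cd$. Suppose that $ha=ka$, $hc=h_0c^3$ and $kc=k_0c^3$. As $\le$ is contained in $\le_{\mathcal R^*}$,
$$h_0c^2b=hb=kb=k_0c^2b,$$
and hence $h_0cd=k_0cd$. This proves (A2).

We need three observations.

**(i)** *If $a,b\in\Sigma$ and $a\sim b$, then $ab\in\Sigma$ and $ab\sim a$.*

Both $a$ and $b$ fix $[a]$, so $ab\sim a\sim(ab)^2$. In particular $ab\,\mathcal R^*(ab)^2$. If $(ab)^2y=(ab)^2z$ with $y,z\in S^1$, two applications of (B3) give $aby=abz$. So $ab\,\mathcal L^*(ab)^2$.

**(ii)** *For $s\in S$ and $a\in\Sigma$ there is $u\in\Sigma$ with $u\sim sa$ and $us/a$ defined.*

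By (B4), $u_1sa=va^2$ with $u_1\in\Sigma$ and $u_1\sim sa$. Then $va\sim va^2\sim u_1^2\sim u_1$. By (B4) again, $u_2va=v'a^2$ with $u_2\in\Sigma$ and $u_2\sim va$. So $u_2u_1sa=v'a^3$, and by (i) we may take $u=u_2u_1$.

**(iii)** *For $a\in\Sigma$ and $x\le[a]$ there is $w\in\Sigma$ with $[w]=x$ and $w/a$ defined.*

Choose $p\in\Sigma$ with $[p]=x$. Then $x=px\le[pa]\le x$. Apply (ii) to $p$ and $a$, and take $w=up$, using (i).

Observation (ii) gives (A3). For (A4), put $x=a^\#[c]$ and choose $w_1$ by (iii). The element $t=w_1/a$ satisfies $[tc]=w_1x=x$. By (ii) there is $u_1\in\Sigma$ with $[u_1]=x$ and $z=u_1t/c$ defined. Put $w=u_1w_1$. Then $w\in\Sigma$, $[w]=x$ and $(w/a)/c=z$. Also $[z]=wa^\#c^\#\top\le[w]$. So (A4) holds with $u=w$.

Let $Q$ be given by Theorem A. If $s\le t$, choose $y$ with $t\sim ty\in\Sigma$. Then $s\in tyQ\subseteq tQ$. Conversely, $s\in tQ^1$ implies $[s]\le[t]$. So $Q$ induces $\le$.

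Given $q=a^\#b$, apply (iii) to $x=q\top$. Then $z=wq=(w/a)b$ lies in $S$, $[z]=x=[w]$, and $q=w^\#z$. Hence $S$ is straight in $Q$.

Finally, for any $Q$ as in Theorem B, $S$ meets every $\mathcal R$-class. So the principal right ideals of $Q^1$ form a copy of the support $X$, and uniqueness follows from Theorem A. ∎

**Remark 3.1.** We use the labels of [6]. Let $(\le_l,\le_r)$ satisfy the hypotheses and conditions of [6, Theorem 4.4]. Then $\le_r$ satisfies:

* (B1), by (Eii)(r) and the definition of a $*$-pair;
* (B2), by (Gi), (Ei), (Eiii), Lemma 4.5 and Corollary 4.6;
* (B3), by (Evi)(r) and (Evii)(r);
* (B4), by Lemma 4.7 applied to $sa\le_l a^2$.

Lemma 4.7 of [6] also expresses $\le_l$ in terms of $\le_r$, both for the given pair and for the pair induced by $Q$. So the two pairs coincide, and Gould's theorem follows.

## 4. Proof of Theorem C

**Lemma 4.1.** *If $s,y\in S$ and $sys\,\mathcal H^*s$, then $sy\in\Sigma$.*

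*Proof.* Since $\mathcal L^*$ is a right congruence, $(sy)^2\,\mathcal L^*sy$. From $sys\le_{\mathcal R^*}sy\le_{\mathcal R^*}s$ we get $sy\,\mathcal R^*s$. Hence $(sy)^2\,\mathcal R^*sys\,\mathcal R^*sy$. ∎

### 4.1 Sufficiency

Suppose that $\preceq$ is a preorder satisfying (B1)–(B4), and let $Q$ be given by Theorem B. Let $H$ be a group $\mathcal H$-class of $Q$, and let $a,b\in S\cap H$. Since $a^2\preceq b^2$, there are $y,t\in S$ with
$$z=a^2ya^2=b^2t,\qquad z\,\mathcal H^\circ a^2 .$$
The element $u=a^2y$ is in $\Sigma$ by Lemma 4.1. As $z\in uS$, we have $a^2\preceq u$, and so $u\,\mathcal R\,a^2$. Hence $z=ua^2\in H$.

The elements $a^\#z=aya^2$ and $b^\#z=bt$ lie in $S\cap H$, and $a^\#b=(aya^2)(bt)^\#$. So $S\cap H$ is a right order in $H$. By §1.5, $S$ is a straight order in $Q$.

### 4.2 Necessity and minimality

Let $S$ be a straight order in an arbitrary $Q$. We construct a congruence $\theta$ on $Q$ that is trivial on $S$, and such that $\le_{\mathcal R}$ on $Q/\theta$ restricts to $\preceq$. This suffices. Indeed, $S$ is then a straight order in $Q/\theta$, so Theorem B gives (B1)–(B4) and $Q/\theta\cong Q_{\min}$.

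We use the following fact and its dual:
$$\text{if } q\,\mathcal L\,f=f^2,\text{ then }qv\in S\text{ for some }v\in S\cap H_f.\tag{4}$$
To prove it, choose $v_0\in S\cap H_f$ and write $qv_0=bc^\#$ with $b,c\in S$ and $b\,\mathcal L\,c$. Then $c\,\mathcal L\,qv_0\,\mathcal L\,f$, so $v=v_0c$ works.

Define a relation $\lambda$ on $Q$ by
$$p\,\lambda\,q\iff\big(prx=pry\Leftrightarrow qrx=qry\big)\ \text{ for all }r\in Q^1,\ x,y\in S^1 .$$
It is a right congruence containing $\mathcal L$. Its dual $\rho$ is a left congruence containing $\mathcal R$.

We claim that $\kappa(s,c)=\{(x,y):sc^\#x=sc^\#y\}$. This is clear for $c=1$. For $c\in\Sigma$, the inclusion $\supseteq$ follows from $us/c=usc^\#$. For $\subseteq$, use (A3) to choose $u\in\Sigma$ with $sc\in uQ$ and $us/c$ defined, and cancel $u$. Every $r\in Q$ is $c^\#d$ with $d\in S$, so $\lambda$ restricts to $\mathcal L^\circ$ on $S$. Dually, $\rho$ restricts to $\mathcal R^\circ$.

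Let $E$ be the set of idempotents of $Q$. In the rest of this section $\le$ is the natural partial order of the regular semigroup $Q$ [12]:
$$p\le q\iff p\in Eq\cap qQ\iff p\in qE\cap Qq .$$
If $p\le q$ and $q\in pQ\cup Qp$, then $p=q$. Define a self-dual partial order by
$$p\sqsubseteq q\iff p\le q,\quad p\,\lambda\,q\quad\text{and}\quad p\,\rho\,q .$$

**Step 1.** *If $p\sqsubseteq q$ and $e\in E\cap R_q$, there is $g\in E\cap R_p$ with $g\sqsubseteq e$ and $p=gq$.*

Choose an inverse $q'$ of $q$ with $qq'=e$, and put $g=pq'$. From $p\in Eq\cap qQ$ we get $pq'p=p$, $gq=p$ and $eg=ge=g$. So $g\in E\cap R_p$ and $g\le e$. Moreover $g=pq'\,\lambda\,qq'=e$, and $g\,\mathcal R\,p\,\rho\,q\,\mathcal R\,e$.

**Step 2.** *Let $g\sqsubseteq e$ be idempotents. Then $gp\in pQ$ for all $p\in eQ$, and $g$ commutes with every idempotent of $eQe$.*

By (4), choose $v_1\in\Sigma$ with $v_1\,\mathcal L\,p$ and $pv_1\in S$. Then choose $v_2\in\Sigma$ with $v_2\,\mathcal L\,gpv_1$ and $gpv_1v_2\in S$. The elements $x=pv_1v_2$ and $y=gx$ lie in $S\cap eQ$, and $gx=gy$. Since $g\,\lambda\,e$, we get $ex=ey$, that is, $x=y$. Therefore
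$$gp\;\mathcal R\;gpv_1\;\mathcal R\;y=x\in pQ .$$
Dually, $pg\in Qp$ for $p\in Qe$. For an idempotent $f\in eQe$ these two statements give $gf=fgf=fg$.

**Step 3.** *The order $\sqsubseteq$ is compatible with multiplication.*

Let $p\sqsubseteq q$ and $r\in Q$. Take $e,g$ as in Step 1 and put $t=qr\in eQ$, so that $pr=gt$. Step 2 gives $gt\le t$. Also $gt\,\lambda\,et=t$.

If $f_0\in E\cap R_t$, then $f=f_0e$ is an idempotent in $eQe\cap R_t$. By Step 2,
$$gt\;\mathcal R\;gf=fg\;\rho\;fe=f\;\mathcal R\;t .$$
So $pr\sqsubseteq qr$. Left compatibility is dual.

**Step 4.** *Write $p\,\theta\,q$ if $p$ and $q$ have a common $\sqsubseteq$-lower bound. Then $\theta$ is a congruence, and it is trivial on $S$.*

The relation is reflexive, symmetric and compatible. For transitivity it is enough to find a common lower bound for any $r_1,r_2\sqsubseteq q$. Fix $e\in E\cap R_q$ and write $r_i=g_iq$ with $g_i\sqsubseteq e$, by Step 1. By Steps 2 and 3, $g_1g_2q=g_2g_1q$ is such a bound.

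Now let $s,t\in S$ and $r\sqsubseteq s,t$. Take $e\in E\cap R_s$ and $g\in E\cap R_r$ with $g\sqsubseteq e$ and $r=gs$. Then $r=gr\sqsubseteq gt\in rQ$, so $gt=r=gs$. Since $g\,\lambda\,e$, we get $et=es=s$. In particular $s\in Qt$. The dual argument, with $s$ and $t$ interchanged, gives $t\in sQ=eQ$. Hence $t=et=s$.

**Step 5.** *For $s,t\in S$, we have $s\preceq t$ if and only if $s\le_{\mathcal R}t$ in $Q/\theta$.*

Suppose that $z=sys\in tS$ and $z\,\mathcal H^\circ s$. Then $a=sy\in\Sigma$ by Lemma 4.1. Put $p=aa^\#s$, so that $p\le s$. We have $p=a^\#z$ and $z=ap=pys$, and also $p\in a^2Q\subseteq zQ$. So $p\,\mathcal H\,z$. Thus $p\sqsubseteq s$ and $p\in tQ$, which gives $s\le_{\mathcal R}t$ in $Q/\theta$.

Conversely, suppose that $s\le_{\mathcal R}t$ in $Q/\theta$. Then there is $r\in tQ$ with $r\sqsubseteq s$. Let $r'$ be an inverse of $r$, and let $e=rr'$. By Step 3, $r\sqsubseteq sr'r\in Qr$, so $sr'r=r$. Dually $rr's=r$. Hence every $y\in S\cap H_{r'}$ satisfies
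$$sy=ry\in H_e,\qquad sys=ryr\in H_r,$$
and therefore $sys\,\mathcal H^\circ s$.

Fix $y_0\in S\cap H_{r'}$. As $sy_0\in H_e\subseteq tQ$, we can write $sy_0=tq$ with $q=qe$. Then $q\,\mathcal L\,e$. By (4) there is $v\in S\cap H_e$ with $qv\in S$. Now $y=y_0v$ lies in $S\cap H_{r'}$, and $sys=t(qv)s\in tS$. So $s\preceq t$. ∎

## 5. Proof of Theorem D

We attach to each countable graph a semigroup whose semigroups of quotients detect infinite independent sets. Here $\mathbb N$ contains $0$.

### 5.1 The construction

Let $G$ be the group, under composition, of the maps $x\mapsto\mu x+b$ of $\mathbb R^3$ with $\mu\in\mathbb Q_{>0}$ and $b\in\mathbb Q^3$. Let $C=[0,1]^3$. For open $U\subseteq(0,1)^3$ put
$$M(U)=\{g\in G:g(C)\subseteq U\},\qquad M=M\big((0,1)^3\big).$$
These sets have the following properties.

* **(a)** $M(U)M\subseteq M(U)$, and $M$ has no idempotent. The sets $M(U)$ and $M(U')$ meet if and only if $U$ and $U'$ do.
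* **(b)** If $g\in M(U)$ and $h\in G$, then $g^kh\in M(U)$ for all large $k$. Indeed, $g$ is a contraction whose fixed point lies in $U$.
* **(c)** If $U$ is connected, any two elements of $M(U)$ are joined by a finite sequence in $M(U)$ whose consecutive terms $g,g'$ satisfy $gM\cap g'M\ne\emptyset$. Indeed, $gM=M(\operatorname{int}g(C))$, and these interiors form an open cover of $U$.

Let $\Gamma$ be a graph on a countable set $V$. Choose pairwise disjoint nonempty open intervals $P_v\subseteq(0,1)$ for $v\in V$. Choose a second such family $J_e$, indexed by the two-element subsets $e$ of $V$. Let $U_v$ be the union of the box $P_v\times(0,1)\times(0,\frac13)$ and, for each edge $e$ containing $v$, the two boxes
$$P_v\times J_e\times(0,1),\qquad(0,1)\times J_e\times(\tfrac23,1).$$
Each $U_v$ is open and connected. For $v\ne w$, the sets $U_v$ and $U_w$ meet exactly when $v$ and $w$ are adjacent.

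Suppose that the infinite cyclic group $\langle c\rangle$ acts on a set $Y$. Let $Q(Y)=\langle c\rangle\cup(Y\times G)$, with
$$c^k(\xi,g)=(c^k\xi,g),\qquad(\xi,g)c^k=(\xi,g),\qquad(\xi,g)(\eta,h)=(\xi,gh).$$
This is a semigroup, and it is the union of the groups $\langle c\rangle$ and $\{\xi\}\times G$.

For a set $D$, let $Y_D=(D\times\mathbb Z)\cup\{\infty\}$, where $c(d,n)=(d,n+1)$ and $c\infty=\infty$. Put $U_{(v,n)}=U_v$ and $U_\infty=(0,1)^3$. For $\xi\in Y^+:=(V\times\mathbb N)\cup\{\infty\}$, let $I_\xi=\{\xi\}\times M(U_\xi)$. Define
$$I=\bigcup_{\xi\in Y^+}I_\xi,\qquad S_\Gamma=\{c^n:n\ge1\}\cup I .$$
By (a), $S_\Gamma$ is a subsemigroup of $Q(Y_V)$. In particular, all its elements are square cancellable.

**Lemma 5.1.** *If $V$ can be partitioned into infinite independent sets, then $S_\Gamma$ is a straight left order.*

*Proof.* Let the parts be $V_d$ for $d\in D$, and list each without repetition as $v_{d,0},v_{d,1},\dots$. Define $\phi:Y^+\to Y_D$ by $\phi(v_{d,i},n)=(d,n-i)$ and $\phi(\infty)=\infty$. This map is onto and commutes with $c$. So $c^n\mapsto c^n$, $(\xi,g)\mapsto(\phi\xi,g)$ is a homomorphism $S_\Gamma\to Q(Y_D)$.

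Distinct points with the same image under $\phi$ involve distinct non-adjacent vertices. Hence the homomorphism is injective, by (a).

Given $(\phi\xi,g)$, use (b) to choose $h$ with $h,hg\in M(U_\xi)$. Then $(\phi\xi,g)=(\phi\xi,h)^\#(\phi\xi,hg)$. Also $c^k=(c^m)^\#c^{m+k}$ for large $m$. In both cases the numerator and denominator are $\mathcal H$-related. ∎

**Lemma 5.2.** *If $S_\Gamma$ is a left order, then every vertex lies in an infinite independent set.*

*Proof.* Let $S_\Gamma$ be a left order in $Q$. Every element of $S_\Gamma$ lies in a subgroup of $Q$. All Green's relations below are those of $Q$.

Let $s=(\xi,g)$ and $t=(\eta,h)$ be in $I$. By (b), $s^k=(\xi,g^kh^{-1})t\in It$ for large $k$. Since $s\,\mathcal H\,s^k$, the set $I$ lies in one $\mathcal L$-class. It follows that $st\,\mathcal R\,s$. It also follows that
$$s,t\in I,\ s\in tQ\ \Longrightarrow\ s\,\mathcal R\,t,\tag{5}$$
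because then $ss^\#=tt^\#ss^\#=tt^\#$.

By (c) and right multiplication by elements of $I_\infty$, each $I_\xi$ lies in one $\mathcal R$-class. Moreover,
$$\xi\ne\eta,\ \ I_\xi\text{ and }I_\eta\text{ in the same }\mathcal R\text{-class}\ \Longrightarrow\ U_\xi\cap U_\eta=\emptyset.\tag{6}$$
Otherwise there are $\mathcal R$-related elements $s=(\xi,g)$ and $t=(\eta,g)$ of $I$. Then $s^2=st$, and multiplying by $s^\#$ gives $s=t$, a contradiction.

Fix $v\in V$ and $s\in I_{(v,1)}$, and note that $s\in cS_\Gamma$. For $k\ge1$ write
$$(c^\#)^ks^\#=a^\#b\qquad(a,b\in S_\Gamma).$$
From $sc=s$ we get $sc^\#=s$. If $a$ were a power of $c$, multiplying on the left by $s$ would give $ss^\#=sb\in I$. But $I$ has no idempotent. So $a\in I$.

Multiplying on the left by $c^k$ gives $s^\#\in c^kaQ$. Hence $s\,\mathcal R\,c^ka$ by (5). By (6), $c^ka\notin I_\infty$. So $c^ka\in I_{(w,n)}$ for some $w\in V$ and some $n\ge k$.

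As $k$ was arbitrary, $R_s$ contains infinitely many of the sets $I_{(w,n)}$, including $I_{(v,1)}$. By (6), their vertices are distinct and pairwise non-adjacent. ∎

### 5.2 The reduction

The set of trees $T\subseteq\mathbb N^{<\mathbb N}$ that have an infinite branch is complete analytic [11, §27.A]. Let $V=\{*\}\cup(\mathbb N^{<\mathbb N}\times\mathbb N)$. Define a graph $\Gamma_T$ on $V$ by joining all pairs of distinct vertices except:

* $(\sigma,i)$ and $(\sigma,j)$;
* $(\sigma,0)$ and $(\tau,0)$, when one of $\sigma,\tau$ extends the other;
* $*$ and $(\sigma,0)$, when $\sigma\in T$.

An infinite independent set containing $*$ gives an infinite chain in $T$, and hence an infinite branch.

Conversely, an infinite branch $B$ gives the infinite independent set $\{*\}\cup(B\times\{0\})$. Together with what remains of the sets $\{\sigma\}\times\mathbb N$, it partitions $V$ into infinite independent sets.

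By Lemmas 5.1 and 5.2,
$$T\text{ has an infinite branch}\iff S_{\Gamma_T}\text{ is a straight left order}\iff S_{\Gamma_T}\text{ is a left order}.$$

Choose the intervals $P_v$ and $J_e$ independently of $T$. Each $S_{\Gamma_T}$ is then an infinite subsemigroup of the fixed countable semigroup $Q(Y_V)$. By compactness, $g(C)\subseteq U_v$ holds exactly when finitely many boxes of $U_v$ cover $g(C)$. This is an open condition on $T$. Listing $S_{\Gamma_T}$ in the order of a fixed enumeration of $Q(Y_V)$ therefore gives a Borel map from trees to multiplication tables. This is the required reduction.

Both sets in Theorem D are analytic. A semigroup of left quotients of a countable semigroup is countable, and the conditions on its multiplication table and on the embedding are Borel. So both sets are complete analytic, and in particular are not Borel.

A sentence of $L_{\omega_1\omega}$ defines a Borel set of structures [11, §16.C]. A set of first-order sentences in the language of semigroups is countable, so it is equivalent to one such sentence. This proves Theorem D. ∎

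**Remark 5.3.** Let $\Gamma$ have one vertex, and let $X$ be the poset of principal right ideals of $Q(Y_V)^1$. This is a support for $S_\Gamma$, realised by $Q(Y_V)$, so (A1) and (A2) hold as in §2.1. Condition (A3) holds with $u=(sa)^k$ for large $k$, by (b). Yet $S_\Gamma$ is not a left order, by Lemma 5.2. So (A4) does not follow from (A1)–(A3).
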